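# The Bergman metric of a ℂ-convex domain: a short proof by maximizing a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the Bergman metric of a ℂ-convex domain without complex lines is comparable to the reciprocal of the directional distance to the boundary, with constants depending only on the dimension. The minimal basis and its accompanying geometric lemmas are replaced by one choice: among the hyperplanes that miss the domain, take n of maximal determinant. The same choice improves the known universal lower bounds for the squeezing function of these domains from exponentially small in n to order 1/n.

## 1. The theorem and earlier proofs

A domain D ⊂ ℂⁿ is *ℂ-convex* if each nonempty intersection of D with a complex line is connected and simply connected. For z ∈ D and X ∈ ℂⁿ∖{0}, put

$$d_D(z;X)=\sup\{r>0:\ z+\lambda X\in D\text{ whenever }|\lambda|<r\}.$$

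Let f range over the holomorphic functions on D with ‖f‖ ≤ 1, where ‖·‖ is the norm of L²(D), and put

$$K_D(z)=\sup|f(z)|^2,\qquad M_D(z;X)=\sup\{|f'(z)X|:\ f(z)=0\}.$$

Here $K_D$ is the Bergman kernel on the diagonal. Where it is positive, the Bergman metric is $B_D=M_D/\sqrt{K_D}$.

**Theorem.** *Let D ⊂ ℂⁿ be a ℂ-convex domain containing no complex line. Then $K_D>0$, and for all z ∈ D and X ≠ 0,*

$$\frac14\le B_D(z;X)\,d_D(z;X)\le c_n,\qquad c_n=\sqrt{\frac{n\,8^n\,(2n+2)!}{6}}.$$

No boundedness or boundary regularity is assumed.

With the larger constant $\sqrt n\,c_n$, this theorem is due to Nikolov, Pflug and Zwonek [NPZ, Theorem 12]. The convex case is due to Nikolov and Pflug [NP]. Nikolov's dissertation [N] treats several separate topics, and we take this to be its main theorem: it is the first theorem of Chapter 3, §3, and the introduction of [N] calls it the main result of that chapter.

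### Earlier proofs

The proof in [NPZ] and [N] has four geometric stages.

1. It constructs a *minimal basis* inductively, by taking nearest boundary points in successive orthogonal slices of D.
2. It proves that a weakly linearly convex domain containing n coordinate discs contains their convex hull. This uses linearly convex hulls and a separate result on balanced domains.
3. It shows that supporting hyperplanes at the chosen boundary points form a triangular system. This gives a lower bound for $K_D$ in terms of the minimal basis.
4. It bounds $M_D$ by a second change of coordinates, a shear depending on X, and two applications of stage 2.

The upper bound, with some dimensional constant, also follows from the theorem of Nikolov and Andreev [NA] that these domains are uniformly squeezing. Bharali and Nikolov [BN] made that theorem quantitative. This route keeps stages 1–3, then estimates the triangular matrix and its inverse, and finally compares metrics through the squeezing function.

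A lower bound for $K_D$ that needs no basis is due to Błocki and Zwonek [BZ]. It rests on L² estimates for the ∂̄-equation and on pluripotential theory.

### What is new

Our proof dispenses with all four stages. We choose hyperplanes instead of boundary points, and we choose them all at once by maximizing a determinant. Cramer's rule then shows that, in the resulting coordinates, D contains a fixed neighbourhood of the base point. These coordinates serve for both $K_D$ and $M_D$, and for every X.

Maximizing a determinant is the classical device behind Auerbach's lemma on normed spaces (see [T]). I have not found it applied to this problem before. The use of Koebe's theorem on projections of D comes from [NPZ], and the product test function in Step 4 below is the one used by Hahn [Ha].

### Results used

Besides the Riemann mapping theorem, we use three textbook facts. The earlier proofs use all three as well.

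- **(F1)** If D is a ℂ-convex domain, every point of ℂⁿ∖D lies on a complex affine hyperplane disjoint from D [Hö, Theorem 4.6.8].
- **(F2)** If D is a ℂ-convex domain and ℓ is a nonzero complex linear form, then ℓ(D) is a simply connected domain in ℂ [Hö, Proposition 4.6.7], [APS, Theorem 2.3.6].
- **(F3)** (Koebe) If ψ is injective and holomorphic on the unit disc 𝔻, with ψ(0) = 0 and 1 ∉ ψ(𝔻), then |ψ′(0)| ≤ 4.

## 2. Proof of the theorem

Translate so that z = 0, and write $d(X)=d_D(0;X)$.

**Step 1. The hyperplanes that miss D.** Let

$$A=\{\ell:\mathbb C^n\to\mathbb C\ \text{ linear}:\ 1\notin\ell(D)\}.$$

This set is bounded, because D contains a ball about 0. It is also closed: if ℓ(w) = 1 with w ∈ D, then every form ℓ̃ near ℓ takes the value 1 at the point w/ℓ̃(w) ∈ D. So A is compact.

A hyperplane missing D misses 0, so it has the form {ℓ = 1} with ℓ ∈ A. Thus (F1) says that

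$$w\notin D\iff \ell(w)=1\ \text{ for some }\ell\in A.\tag{1}$$

In particular, the numbers λ with λX ∉ D are exactly the numbers 1/ℓ(X) with ℓ ∈ A and ℓ(X) ≠ 0. Such numbers exist because D contains no line. Hence

$$\frac1{d(X)}=\max_{\ell\in A}|\ell(X)|>0\qquad(X\ne0).\tag{2}$$

For each ℓ ∈ A∖{0}, (F2) and (F3) provide a Riemann map

$$\varphi_\ell:\ell(D)\to\mathbb D,\qquad \varphi_\ell(0)=0,\qquad |\varphi_\ell'(0)|\ge\tfrac14.\tag{3}$$

**Step 2. The choice of coordinates.** Choose ℓ₁, …, ℓₙ ∈ A maximizing |det(ℓ₁, …, ℓₙ)|. By (2), A spans the dual space, so the maximum is positive.

A linear change of coordinates preserves d. It multiplies $K_D$ and $M_D^2$ by the same positive constant, so it preserves $B_D$. We may therefore assume that ℓⱼ(w) = wⱼ for all j. The maximum is then 1.

Let ℓ(w) = a₁w₁ + ⋯ + aₙwₙ belong to A. Replacing ℓⱼ by ℓ gives the determinant aⱼ, so |aⱼ| ≤ 1 by maximality. Therefore |ℓ(w)| ≤ ∑|wⱼ|, and (1) gives

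$$E:=\{w:\ |w_1|+\dots+|w_n|<1\}\subset D.\tag{4}$$

**Step 3. The upper bound.** Write $\varphi_j=\varphi_{\ell_j}$, and consider the holomorphic function

$$g(w)=\varphi_1'(w_1)\cdots\varphi_n'(w_n)$$

on ℓ₁(D) × ⋯ × ℓₙ(D) ⊃ D. The integral of |φⱼ′|² over ℓⱼ(D) is the area π of 𝔻, so ‖g‖² ≤ πⁿ. By (3), |g(0)| ≥ 4⁻ⁿ. Hence

$$K_D(0)\ge(16\pi)^{-n}>0.\tag{5}$$

Now let f be holomorphic on D with ‖f‖ ≤ 1. Put $m_n=\int_E|w_1|^2\,dV$, a positive number depending only on n. The monomials are orthogonal on E, so (4) and the Taylor expansion of f give

$$m_n\sum_{j=1}^n|\partial_jf(0)|^2\le\int_E|f|^2\,dV\le1.$$

By (2), |Xⱼ| = |ℓⱼ(X)| ≤ 1/d(X) for each j. The Cauchy–Schwarz inequality now yields $M_D(0;X)\,d(X)\le\sqrt{n/m_n}$. Together with (5), this proves

$$B_D(0;X)\,d(X)\le\sqrt{n(16\pi)^n/m_n}.$$

The right side equals $c_n$, since polar coordinates give

$$m_n=(2\pi)^n\int_{r_j>0,\ \sum r_j<1}r_1^3\,r_2\cdots r_n\,dr=\frac{6\,(2\pi)^n}{(2n+2)!}.$$

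**Step 4. The lower bound.** By (2), there is an ℓ ∈ A with |ℓ(X)| = 1/d(X). By (3), the function $h=\varphi_\ell\circ\ell$ maps D into 𝔻 and satisfies

$$h(0)=0,\qquad |h'(0)X|\ge\frac1{4\,d(X)}.\tag{6}$$

If f is holomorphic on D with ‖f‖ ≤ 1, then ‖fh‖ ≤ 1 and (fh)(0) = 0. Therefore

$$M_D(0;X)\ge|(fh)'(0)X|\ge\frac{|f(0)|}{4\,d(X)}.$$

Taking the supremum over f gives $B_D(0;X)\,d(X)\ge1/4$. ∎

## 3. Consequences

Nothing in this section is needed for the theorem. Throughout, D is ℂ-convex and contains no complex line.

### Comparison of the invariant metrics

Let $\gamma_D$ and $\kappa_D$ be the Carathéodory and Kobayashi metrics. Inequality (6), the Schwarz lemma and the affine disc in the definition of $d_D$ give

$$\frac1{4d_D}\le\gamma_D\le\kappa_D\le\frac1{d_D}.$$

Combining this with the theorem recovers the comparison in [NPZ] and [N]:

$$\tfrac14\kappa_D\le B_D\le4c_n\gamma_D.$$

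### The Bergman kernel

Let Δ(z) be the maximal modulus of the determinant in Step 2, computed for the domain D − z in the original coordinates. Then

$$\frac1{(16\pi)^n}\le\frac{K_D(z)}{\Delta(z)^2}\le\frac{(2n)!}{(2\pi)^n}.$$

Indeed, the middle term is the kernel at 0 in the coordinates of Step 2. The lower bound is (5). The upper bound follows from (4), because $K_E(0)=1/\operatorname{vol}E=(2n)!/(2\pi)^n$.

These are the constants of [NPZ, Theorem 13], with 1/Δ(z) in place of the product of the distances associated with a minimal basis.

### Squeezing functions

Let 𝔹ⁿ be the unit ball. The squeezing function $s_D(z)$ is the supremum of the numbers r for which some injective holomorphic map F: D → 𝔹ⁿ satisfies F(z) = 0 and F(D) ⊃ r𝔹ⁿ. Replacing 𝔹ⁿ by 𝔻ⁿ defines $\hat s_D(z)$.

Bharali and Nikolov [BN, Theorem 1.2] obtained universal lower bounds of order $n^{-1/2}2^{-n}$ for $s_D$ and of order $2^{-n}$ for $\hat s_D$. Step 2 removes the exponential loss.

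**Corollary.** *For every z ∈ D,*

$$s_D(z)\ge\frac1{4n+2\sqrt n},\qquad \hat s_D(z)\ge\frac1{4n+2}.$$

*Proof.* Use the coordinates of Step 2. The map Φ(w) = (φ₁(w₁), …, φₙ(wₙ)) is injective, sends D into 𝔻ⁿ, and fixes 0.

Koebe's growth theorem states that |ψ(ζ)| ≤ |ψ′(0)| |ζ|/(1 − |ζ|)² for every injective holomorphic ψ on 𝔻 with ψ(0) = 0. Apply it to each φⱼ⁻¹. By (3) and (4), a point ζ ∈ 𝔻ⁿ belongs to Φ(D) whenever

$$\sum_{j=1}^n\frac{4|\zeta_j|}{(1-|\zeta_j|)^2}<1.\tag{7}$$

For a > 0 put r = 1/(4a + 2), so that (1 − r)² > 1 − 2r = 4ar. Then (7) holds whenever max|ζⱼ| < r and ∑|ζⱼ| < ar.

Taking a = n shows that Φ(D) ⊃ (4n + 2)⁻¹𝔻ⁿ, which is the bound for $\hat s_D$. Taking a = √n shows that Φ(D) ⊃ (4√n + 2)⁻¹𝔹ⁿ. Since Φ/√n maps D into 𝔹ⁿ, the bound for $s_D$ follows. ∎

This gain reflects a real difference between the two choices of coordinates. Gerdjikov and Nikolov [GN] showed that the sharp constant for comparing the norm 1/d(X) with the weighted ℓ¹-norm of a minimal basis is 2ⁿ − 1. In the coordinates of Step 2,

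$$\max_j|X_j|\le\frac1{d(X)}\le\sum_j|X_j|,$$

so the corresponding constant is at most n. We do not claim that $c_n$ or the bounds in the corollary are optimal.
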